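\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\C}{\mathbb C}
\newcommand{\Hi}{\mathcal H}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
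{\Large\bf Ill-posedness in the energy space for the generalized Benjamin-Ono equation on the circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm
\noindent{\bf Abstract.} {\small We show that for every power $k\ge3$, and for both signs of the nonlinearity, the periodic generalized Benjamin-Ono equation is ill-posed in the energy space $H^{1/2}(\T)$ and in $H^s(\T)$ for $s>1/2$ close to $1/2$. We construct initial data with two distinct solutions, each of which is a strong limit of smooth solutions.}

\section{Introduction, main results and notations}
\subsection{Introduction and main results}
We consider real-valued solutions of
$$
\pa_tu+\Hi\pa_{xx}u=\pm u^k\pa_xu,\qquad u(0)=u_0,\qquad x\in\T=\R/2\pi\Z, \leqno{\rm (GBO)}
$$
where $k\ge1$ is an integer and $\Hi$ has symbol $-i\,{\rm sgn}\,\xi$. Smooth solutions conserve the mean, the $L^2$ norm and the energy
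$$
\int\Big(\frac12|D_x^{1/2}u|^2\mp\frac{u^{k+2}}{(k+1)(k+2)}\Big)dx .
$$
The natural space for the Cauchy problem is therefore $H^{1/2}$. It lies above the scaling exponent $1/2-1/k$ for every $k$.

On the line, (GBO) is locally well-posed in $H^{1/2}$ for all $k$; see \cite{IK,KT,V} and the references there. On the circle the same is true for $k=1$ by Molinet \cite{M} (see \cite{GKT} for the sharp range), and for $k=2$ by Guo, Lin and Molinet \cite{GLM}. For $k\ge3$, Molinet and Ribaud \cite{MR} obtained local well-posedness in $H^1(\T)$ by combining Tao's gauge transform \cite{Tao} with the $L^4$ Strichartz estimate. Kim and Schippa \cite{KS} proved existence and a priori bounds for $s>1/2$, and well-posedness for $s\ge3/4$. Molinet and Tanaka \cite{MT} proved unconditional uniqueness for $s\ge3/4$. To our knowledge, well-posedness in the energy space has remained open for every $k\ge3$. We show that it fails.

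\begin{theorem}\label{t1}
Let $k\ge3$, $c\in\R\setminus\{0\}$ and $T=1/2$. There exists $s>1/2$ with the following property. For every $\epsilon>0$ there are $u_0\in H^s(\T)$ with $\|u_0-c\|_{H^s}\le\epsilon$ and two solutions $u,\tilde u\in C([0,T];H^s(\T))$ of (GBO) with datum $u_0$, such that

(i) each of $u,\tilde u$ is the limit in $C([0,T];H^s(\T))$ of smooth solutions of (GBO);

(ii) $u(t_j)\ne\tilde u(t_j)$ for a sequence $t_j\downarrow0$.
\end{theorem}

By (i), both solutions conserve mass and energy, and no choice of uniqueness class can restore continuous dependence. Since $c$ may be small, we obtain at once:

\begin{theorem}\label{t2}
Let $k\ge3$. Every neighbourhood of $0$ in $H^{1/2}(\T)$ contains a point at which the flow map, defined on smooth data, has no continuous extension with values in $C([0,T'];\mathcal D'(\T))$, for any $T'>0$. Hence, in view of \cite{M,GLM}, (GBO) is locally well-posed in $H^{1/2}(\T)$ if and only if $k\le2$.
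\end{theorem}

\begin{rem}
The number $s-1/2$ given by the proof is very small, and we do not determine the exact well-posedness threshold. The non-unique solutions obtained for periodic dispersive equations in \cite{Ch,GMPR} are of a different kind: they are too rough for the nonlinearity to be defined as a function.
\end{rem}

Our datum is $\pi$-periodic, and we build a solution which is not. Its translate by $\pi$ is the second solution. The solution is a sum of wave packets with lacunary frequencies $n_j$. After a gauge transform, the envelope of the $j$-th packet solves a cubic Schr\"odinger equation. Resonances between auxiliary waves of lower frequency create in this equation a potential $L^4\sin^2y$, which is switched off after a short time; here $L$ is a small power of $n_j$. The potential keeps the packet concentrated, which defeats the $L^4$ estimate and makes the packet unstable at a rate $L^{1/4}$. A minute breaking of the symmetry is thus amplified. This seed is not contained in the datum. It is supplied by a four-wave resonance involving the next packet, and so on to infinity.

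Several ideas come from earlier work. The gauge and the removal of the mean flow are those of \cite{Tao,MR}. Modified energies for differences of solutions appear in \cite{KS}. We use resonant geometric optics as in \cite{JMR}, high-order approximate solutions in an unstable setting as in \cite{Gr}, and the retract method of \cite{W}. The instability of the second Hermite mode is known in the physics literature \cite{ZAKP}. Non-uniqueness through instability goes back to \cite{Vi}, and through a lacunary cascade to \cite{P,CP}, for fluid models.

\subsection{Notations}
Let $f(u)=\pm u^{k+1}/(k+1)$. We write $P_0$ for the mean, $(v,w)=P_0(v\bar w)$, and $\|\cdot\|$ for the corresponding norm. Further,
$$
\|w\|_{\mathcal A}=\sum_\xi|\hat w(\xi)|,\qquad \|w\|_\cB=\|w\|_{B^{1/2}_{\infty,1}},\qquad \|z\|_*^2=\sum_{\xi>0}\frac{|\hat z(\xi)|^2}{\xi},
$$
the last for real $z$ with zero mean. A function is called \emph{even} (\emph{odd}) if it has only even (odd) Fourier modes. We write $w=w^e+w^o$ accordingly, and $\tilde w=w(\cdot+\pi)$.

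We work with the equation
\begin{equation}\label{ren}
\cE(u):=u_t+\Hi u_{xx}-\pa_xf(u)+P_0(f'(u))u_x=0 .
\end{equation}
If $u$ solves it, then $u(t,x+\int_0^tP_0f'(u))$ solves (GBO). It is therefore enough to prove Theorem \ref{t1} for \eqref{ren}. Both equations are locally well-posed in $H^m$ for $m\ge2$ \cite{ABFS}. The linearized operator is
$$
\cL_uz=z_t+\Hi z_{xx}-\pa_x\big((f'(u)-P_0f'(u))z\big)+P_0(f''(u)z)u_x .
$$
Its average over the segment $[u^0,u^1]$ is denoted $\cL_{u^0,u^1}$, so that $\cE(u^1)-\cE(u^0)=\cL_{u^0,u^1}(u^1-u^0)$.

\medskip\noindent{\bf Scales.} Given large integers $A_1,A_2,n_0$, set for $j\ge1$
$$
L_{j+2}=n_{j-1}^{A_1},\qquad J_{j+2}=L_{j+2}^{16},\qquad B_j=L_{j+2}^{100}.
$$
Choose primes $p_{3,j}\in[B_j,2B_j]$, $p_{4,j}\in[B_j^2,2B_j^2]$ and $R_{j+1}\in[B_j^{A_2},2B_j^{A_2}]$. Choose an even integer $n_j$ with $|2R_{j+1}-p_{4,j}n_j|\le p_{4,j}$, and put $K_j=p_{3,j}n_j$. Thus
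$$
n_{j-3}\ll L_j\ll B_{j-2}\ll n_{j-2}\ll B_{j-1}\ll n_{j-1}\ll R_j\ll B_j\ll n_j,
$$
and the logarithms of these numbers are comparable. At step $j$ we drop the index $j$ and put $\ve=n^{-1/2}$. Except on $f$, one and two primes refer to the steps $j-1$ and $j-2$.

A function is \emph{tame} if its derivatives, up to the finite order needed, are $O(B^C)$. The symbol $n^{a+}$ denotes a quantity $O(n^aB^C)$, and $n'^{a+}$ a quantity $O(n'^aB'^C)$.

The constants are chosen in the order $A_0$ (Section 5.3), $A_1$, $A_2$, $s$, $\gamma$, $\epsilon_0$, $n_0$. Here $\gamma$, $\epsilon_0$ and $s-1/2$ are small and positive. Exponents $C$ depend only on $k$, $c$, $A_0$ and the number of derivatives involved. Taking $A_2$ large, we may therefore assume $n^{a+}\le n^{a+1/100}$. Implicit constants are independent of $j,\epsilon_0,n_0$, and are called \emph{absolute} if they depend only on $k,c$. Finally, $o(1)$ tends to $0$ as $n_0\to\infty$, uniformly in $j$.

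\section{Linear estimates}
\subsection{Two energy estimates}
\begin{lem}\label{lE}
Let $u^0,u^1$ be smooth, with $\|u^i-c\|_{H^s}\le\epsilon_0$ and $\|\cE(u^i)\|_{H^s}\le1$. There is a time-dependent quadratic form $E$ with $\frac12\|z\|_*^2\le E\le2\|z\|_*^2$ such that $\cL_{u^0,u^1}z=G$ implies
$$
\dot E=\mathcal T+O(\|z\|_*^2+\|z\|_*\|G\|_*),\qquad |\mathcal T|\le C\max_i\|u^i\|_\cB^2\,\|z\|_*^2 .
$$
The constant $C$ is absolute, and $\mathcal T$ is defined in the proof.
\end{lem}
\pf The last term of $\cL_uz$ has norm $O(\|z\|_*)$, so we include it in $G$. Let $a$ be the average of $f'(u)$ over the segment, and $z_+$ the positive frequency part of $z$. Then
$$
\frac d{dt}\|z\|_*^2=2\im P_0(az_+^2)+O(\|z\|_*\|G\|_*).
$$
The main term is a combination of terms $\im P_0(u_1\cdots u_kz_+^2)$ with $u_i\in\{u^0,u^1\}$. Decompose all factors dyadically. Let $M_1\ge M_2$ be the two largest frequencies of the $u_i$, and $N_1\ge N_2$ those of $z_+$, so that $N_1\lesssim M_1$. Let $\mathcal T$ be the contribution of $N_2\le C_0M_2$, with $C_0$ large. By H\"older's inequality each multilinear term in $\mathcal T$ is at most
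\begin{equation}\label{T}
C\|z\|_*^2\sum_{i_1\ne i_2}\|u_{i_1}\|_\cB\|u_{i_2}\|_\cB\prod_{i\ne i_1,i_2}\|u_i\|_{L^\infty}.
\end{equation}

In the remaining region let $\eta_1\ge\eta_2$ be the frequencies of $z_+$, and $\xi_1$ the largest frequency $\xi_i$ of the $u_i$. The resonance function is
$$
\Omega=\eta_1^2+\eta_2^2+\sum\xi_i|\xi_i|=-2\eta_1\eta_2+O(\eta_1M_2),
$$
so $|\Omega|\sim\eta_1\eta_2$. We remove this contribution by adding to $\|z\|_*^2$ the corresponding multilinear form with symbol divided by $\Omega$. Since $|\xi_1|\sim\eta_1\ge\eta_2$ and $s>1/2$, the Cauchy-Schwarz inequality in $\eta_1$ and then in $\eta_2$ gives
$$
\sum\frac{1}{\eta_2}\prod_i|\hat w_i(\xi_i)|\,|\hat z_1(\eta_1)\hat z_2(\eta_2)|\lesssim\|w_1-P_0w_1\|_{H^s}\prod_{i\ge2}\|w_i\|_{\mathcal A}\|z_1\|_{H^{-1/2}}\|z_2\|_{H^{-1/2}} .
$$
So the correction is $O(\epsilon_0)\|z\|_*^2$. In its time derivative, each nonlinear term costs a factor $O(\eta_1)$ and replaces a factor $u$ by $f(u)-P_0(f'(u))u$, or $z$ by $(a-P_0a)z$. As $H^s$ is an algebra which multiplies $H^{-1/2}$, the same inequality bounds these terms, as well as those containing $\cE(u^i)$ or $G$.\epf

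\begin{lem}\label{lS}
Let $a$ be real, with $\|a\|_{L^\infty}\lesssim1$ and $1+\|a\|_{C^3_x}+\|a_t\|_{L^\infty}\le\Gamma$. Let $\kappa\in\R$. If $w$ is real, has zero mean and solves $w_t+\Hi w_{xx}=aw_x+\kappa a_xw+G$, then
$$
\sup_t\|w\|\lesssim_\kappa\|w(0)\|+\sup_t\|G\|+\Gamma^2\sup_t\|w\|_{H^{-1}} .
$$
\end{lem}
\pf We have $\frac d{dt}\|w\|^2=(2\kappa-1)P_0(a_xw^2)+2(G,w)$. Integrating by parts and using that $[\Hi,a]$ is smoothing, we find
$$
\frac d{dt}P_0(aw|D|^{-1}w)=2P_0(a_xw^2)+O\big(\|w\|^2+\Gamma^2\|w\|\|w\|_{H^{-1}}+\|w\|\|G\|\big).
$$
A linear combination eliminates $P_0(a_xw^2)$, and Gronwall's lemma concludes.\epf

We apply Lemma \ref{lS} to $\pa_x^mz$ and $\pa_x^mu$, by induction on $m$. It shows that polynomial bounds for $\|z\|_*$ when $\cL_uz=G$, or for $\|u\|_{H^5}$ when $\cE(u)=0$, extend to all derivatives, provided the data, coefficients and sources satisfy such bounds.

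\subsection{An unstable state in a double well}
Let $L=L_j$, let $\nu$ be real with $|\nu|\sim L^{-3/4}$, and let $\mathsf H_0=-\pa_y^2+L^4\sin^2y$ on $\T$. With $h_l$ the normalized Hermite functions, put
$$
\vp_l^{e},\ \vp_l^{o}=\sqrt{\pi L}\sum_{m\in\Z}(\pm1)^mh_l(L(y-m\pi)),\qquad 0\le l\le4 .
$$
These ten functions are orthonormal up to exponentially small errors, which we ignore. They satisfy $\|(\mathsf H_0-(2l+1)L^2)\vp_l^{e,o}\|\lesssim1$. By the harmonic approximation \cite{Si}, the $m$-th eigenvalue of $L^{-2}\mathsf H_0$ tends to the $m$-th term of the sequence $1,1,3,3,5,5,\dots$. Hence there is a real self-adjoint operator $\mathsf H=\mathsf H_0+O(1)$, preserving parity, which has these functions as exact eigenfunctions and is $\ge10L^2$ on their orthogonal complement. Set
$$
\vp=\vp_2^e,\qquad\omega=5L^2-\nu P_0(\vp^4),\qquad \mathcal M\zeta=-i(\mathsf H-\omega)\zeta+i\nu\vp^2(2\zeta+\bar\zeta).
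$$
In each parity let $\zeta_l=(\zeta,\vp_l)$. The resonant part of $\dot\zeta=\mathcal M\zeta$ is
\begin{equation}\label{res}
\dot\zeta_l=2i(2-l)L^2\zeta_l+i\nu_*\big((2C_l-C_2)\zeta_l+D_l\bar\zeta_{4-l}\big),\qquad\nu_*=\sqrt{\pi/2}\,\nu L,
\end{equation}
where $C_l=\sqrt{2\pi}\int h_2^2h_l^2$ and $D_l=\sqrt{2\pi}\int h_2^2h_lh_{4-l}$. Computing Gaussian moments gives
$$
(C_0,\dots,C_4)=\Big(\frac38,\frac7{16},\frac{41}{64},\frac{51}{128},\frac{329}{1024}\Big),\qquad D_0^2=\frac{3456}{1024^2},\qquad D_1^2=\frac{600}{128^2}.
$$
For $l=0,1$, the eigenvalues of the system for $(\zeta_l,\bar\zeta_{4-l})$ are a common imaginary number plus $\pm\nu_*(D_l^2-(C_l+C_{4-l}-C_2)^2)^{1/2}$. The block $l=1$ is elliptic, since $600<25^2$. The block $l=2$ is nilpotent. The block $l=0$ is hyperbolic, since $3456-57^2=207$. It has an eigenvalue $\Lambda$ with
$$
\lambda:=\re\Lambda=\frac{\sqrt{207}}{1024}|\nu_*|\sim L^{1/4}.
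$$
The unstable coordinate is $X_0=\kappa_0\zeta_0+\kappa_4\bar\zeta_4$, and $|\kappa_0|=|\kappa_4|$ because $|\zeta_0|^2-|\zeta_4|^2$ is conserved. Taking both parities, $X_0(\zeta)\in\C^2$. For $\vt=(\vt^e,\vt^o)\in\C^2$, let $\mathbf e(\vt)$ be the unstable vector with $\zeta_0=\vt$. We normalize $X_0(\mathbf e(\vt))=\vt$.

Define $t_*$, $\delta$ and $\gamma$ by
\begin{equation}\label{tstar}
e^{\lambda t_*}=n_{j+1}^{40},\qquad\delta=L^{-1/25},\qquad e^{2\gamma\lambda t_*}\le L^{1/100}.
\end{equation}
Thus $\delta\lambda t_*=o(1)$.

Consider a linear evolution equation on $[0,t_*]$ for a vector $Z$ in a real Hilbert space, with source $G$. We call it \emph{admissible} if there are time-dependent linear maps $Z\mapsto\zeta\in L^2(\T)$ of norm $\le2$, quadratic forms $E$ with $\frac12\|Z\|^2\le E\le2\|Z\|^2$, and a bounded linear map $e$ on $\C^2$, with the following properties. At $t=0$, $\zeta(e(\vt))=\mathbf e(\vt)+o(|\vt|)$. For $G=0$,
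\begin{align}
\|\langle D/L\rangle^{-1}(\dot\zeta-\mathcal M\zeta)\|&\lesssim\delta\lambda\|Z\|,\label{A}\\
|\dot E-2\nu\im P_0(\vp^2\zeta^2)|&\lesssim(\epsilon_0+o(1))\lambda\|Z\|^2.\label{B}
\end{align}

\begin{lem}\label{lD}
For an admissible equation there is a linear functional $X=X_0(\zeta)+o(\|Z\|)$, depending only on $\zeta$, with the following properties. Let $Z(0)=Z_0+e(\vt)$ and $t_1\le t_*$.

(a) For $\kappa\in\{2\gamma,1\}$,
$$
|\vt|+\sup_{t\le t_1}e^{-\kappa\lambda t}\|Z\|\lesssim\|Z_0\|+e^{-\kappa\lambda t_1}|X(t_1)|+\int_0^{t_1}e^{-\kappa\lambda t}\|G\|\,dt .
$$
Here $X(t_1)$ may be replaced by $X_0(\zeta(t_1))$. In particular, given $Z_0$ and $G$, exactly one $\vt$ gives $X(t_1)=0$.

(b) If $Z_0=0$ and $X(t_1)=0$, then
$$
\vt=-\int_0^{t_1}e^{-\Lambda t}X_0(\zeta(G))\,dt+o(1)\int_0^{t_1}e^{-\lambda t}\|G\|\,dt .
$$

(c) Let a family $Z$ depend continuously on $\vt$, and let $\rho>0$. Suppose that, as long as $\|Z\|\le L^{1/50}\rho$, each member exists and solves an admissible equation, with the same maps $\zeta$ and $e$, and with $\|Z_0\|+\lambda^{-1}\|G\|\le L^{-1/20}\rho$. Then for each $d\in\C^2$ with $|d|<\rho$, some member satisfies $\|Z\|\le L^{1/50}\rho$ on $[0,t_*]$ and $X(t_*)=d$.
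\end{lem}
\pf Write $\mathcal M=-i(\mathsf H-5L^2)+\mathcal K$, where $\|\mathcal K\|\lesssim\lambda$. Then $(\mathcal K\zeta,\vp_l)=(\zeta,w_1)+(\bar\zeta,w_2)$ with $\|w_i\|\lesssim\lambda$. The components of $w_1$ along $\vp_l$ and of $w_2$ along $\vp_{4-l}$ give \eqref{res}. We remove the other components by adding to $\zeta_l$ pairings of $\zeta$ and $\bar\zeta$ with their images under $(\mathsf H-(2l+1)L^2)^{-1}$ and $(\mathsf H-(9-2l)L^2)^{-1}$. By the spectral gap these images are $O(\lambda L^{-2})$ in the norm $\|\langle D/L\rangle\cdot\|$. By \eqref{A}, the corrected coefficients $\zeta^\sharp\in\C^{10}$ solve \eqref{res} up to $O(\delta\lambda\|Z\|)$ when $G=0$. Let $X$ be their unstable coordinate.

The terms $\zeta_l\zeta_{4-l}$ in $2\nu\im P_0(\vp^2\zeta^2)$ form the derivative of $\sum|\zeta_l|^2$ along \eqref{res}. The other terms form the derivative of a quadratic form $\mathcal S(\zeta)$ along the flow of $-i(\mathsf H-5L^2)$. Indeed, in an eigenbasis one divides by $E_1+E_2-10L^2$. If both eigenvalues $E_1,E_2$ are at most $9L^2$, this number is at least $2L^2$ in modulus. On the other blocks it is at least $L^2$, and the division is carried out by
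$$
\int_0^\infty e^{-r(\mathsf H-5L^2)}(\,\cdot\,)\,e^{-r(\mathsf H-5L^2)}\,dr .
$$
Hence the operator of $\mathcal S$, composed with $\langle D/L\rangle$, has norm $O(\lambda L^{-2})$.

For any $\gamma_1>0$ there is a Euclidean norm $|\cdot|_1\ge|\cdot|$ on $\C^{10}$ such that $\frac d{dt}|\zeta|_1^2\le\gamma_1\lambda|\zeta|_1^2+C\lambda|X_0|^2$ along \eqref{res}. One diagonalizes the blocks $l=0,1$ and gives $\re\zeta_2$ a large weight. Put
$$
Y^2=E-\mathcal S(\zeta)-|\zeta^\sharp|^2+|\zeta^\sharp|_1^2 .
$$
Then $Y\sim\|Z\|$, and $|\zeta^\sharp|_1\le CY$ with $C$ absolute. For $\gamma_1$ and then $\epsilon_0$ small, \eqref{B} gives
\begin{equation}\label{XY}
\dot X=\Lambda X+X(G)+O(\delta\lambda Y),\qquad \dot Y\le\gamma\lambda Y+C\lambda|X|+C\|G\| .
\end{equation}

Integrate the first relation backward from $t_1$ and the second forward from $0$. Since $Y(0)\lesssim\|Z_0\|+|X(0)|$ and $\delta\lambda t_*=o(1)$, we obtain (a). Inserting (a) with $\kappa=1$ into the first relation gives (b).

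For (c), as long as $|X|\le\rho$ we have $Y\lesssim L^{1/100}\rho$ by \eqref{XY} and \eqref{tstar}. Hence $\frac d{dt}|X|>0$ when $|X|=\rho$. The point $(t,X)$ at which a trajectory leaves the cylinder $[0,t_*]\times\{|X|\le\rho\}$ therefore depends continuously on $X(0)$, which is an invertible affine function of $\vt$. If $(t_*,d)$ were never attained, we would get a retraction of the ball $\{|X|\le\rho\}$ onto its boundary.\epf

\section{Gauge transform and approximate solutions}
\subsection{The envelope system}
Let $b(t,x)$ be a real tame function, the \emph{background}. Put $a=f'(b)-P_0f'(b)$ and $g=f'''(b)$. Define $F$ by $2F_x=a$, $P_0(F_t-F_x^2)=0$ and $P_0F(0)=0$. Then
\begin{equation}\label{gauge}
(\pa_t-i\pa_x^2-a\pa_x)(e^{iF}w)=e^{iF}(\pa_t-i\pa_x^2+\mathsf q)w,\qquad\mathsf q=F_{xx}+i(F_t-F_x^2),
\end{equation}
and $P_0\mathsf q=0$. Let $p_0,\dots,p_4\le2B^2$ be positive integers, the \emph{carriers}, such that the larger of any two is at least $100$ times the smaller. Set
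$$
W=\sum_r(w_r+\bar w_r),\qquad w_r=p_r^{-1/2}e^{i(p_rnx-p_r^2n^2t)}e^{iF}\,V_r(t,x-2p_rnt).
$$
The envelopes $V=(V_r)$ will solve
\begin{equation}\label{env}
\pa_tV_r=i\pa_y^2V_r+i\Big\{P_0(g)\Big(\frac12|V_r|^2-\|V_r\|^2\Big)+\sum_{\ell\ne r}\cV_{r\ell}[|V_\ell|^2]\Big\}V_r ,
\end{equation}
where
$$
\cV_{r\ell}[w](y)=\frac{p_r}{p_\ell}\sum_{m\ne0,\ mp_r=m_1p_\ell}\hat g(m-m_1)\hat w(m_1)e^{imy}.
$$
The potentials are real, so each $\|V_r\|$ is conserved and smooth solutions are global. We shall deal with functions of the form
\begin{equation}\label{S}
u=b+\ve W+\ve^2b_2+\mathcal R,\qquad b_2\ \text{tame},\qquad\sum_\xi\langle\xi/n\rangle^2|\hat{\mathcal R}(\xi)|\le n^{-3/2+}.
\end{equation}

\subsection{Expansion to any order}
\begin{pro}\label{pW}
Fix $M\ge6$. Assume that $b$, $n^3\cE(b)$ and a solution $V$ of \eqref{env} are tame. Assume that $\cL_bz=G$ and the linearization of \eqref{env} at $V$ have linear solution operators which preserve tameness, for arbitrary sources and for initial data prescribed modulo finite-dimensional spaces $\mathcal U'$ and $\mathcal U$ respectively. Assume that the elements of $\mathcal U$ have only a $V_0$ component.

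Then there is a function $U_{\rm app}$ of the form \eqref{S} with $\|\cE(U_{\rm app})\|_{H^1}\le n^{3-M/2}$ and
\begin{equation}\label{data}
U_{\rm app}(0)=b(0)+\ve W(0)+\re\big(e^{ip_0nx}e^{iF(0)}v\big)+\sum_{m=2}^M\ve^me_m,\qquad v\in\mathcal U,\ \ e_m\in\mathcal U'.
\end{equation}
The $e_m$ are tame, $e_2=b_2(0)$, $e_3=0$, and $e_4-b_4(0)$ is a polynomial expression in $b(0)$ and $V(0)$ which is even when they are. Here
\begin{equation}\label{slow}
\cL_bb_2=G_2,\qquad\cL_bb_4=\pa_x\big(f^{(4)}(b)\Sigma\big)+G_4,
\end{equation}
$$
\Sigma(t,x)=\sum_{r<\ell}\frac1{2\pi p_rp_\ell}\int_0^{2\pi}|V_r(t,x-2p_r\sigma)|^2|V_\ell(t,x-2p_\ell\sigma)|^2d\sigma .
$$
The function $G_2$ is a differential polynomial in $b$, and $G_4$ one in $(b,b_2)$, with tame coefficients depending only on $t$.
\end{pro}
\pf We use real profiles, that is, finite sums $\sum u_{pq}(t,x,\sigma)e^{i(p\theta-q\varsigma)}$ with tame coefficients that are $2\pi$-periodic in $x$ and $\sigma$. They are evaluated at $(\theta,\sigma,\varsigma)=(nx,nt,n^2t)$. Up to any negative power of $n$, $\Hi$ acts on a harmonic $p\ne0$ as $-i\,{\rm sgn}\,p$, and $P_0$ annihilates it. Thus
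$$
\pa_t+\Hi\pa_x^2-\pa_xa=n^2\cD_2+n\cD_1+\cD_0,\qquad\cD_2=i(p|p|-q),\qquad\cD_1=\pa_\sigma+2|p|\pa_x-ipa .
$$
Call the harmonic $(p,q)$ \emph{slow} if $p=q=0$, \emph{characteristic} if $q=p|p|\ne0$, and \emph{elliptic} otherwise.

On the slow harmonic, the kernel of $\cD_1$ consists of the functions independent of $\sigma$. On a characteristic harmonic with $p>0$, it consists of the functions $e^{iF}v(t,x-2p\sigma)$. We project onto the kernel by averaging in $\sigma$; in the second case we first remove $e^{iF}$ and average at fixed $x-2p\sigma$. On the complement, $\cD_1$ is conjugate to an operator with nonzero eigenvalues in $i\Z$, so its inverse preserves tameness.

We need three elementary facts about characteristic harmonics.
\begin{itemize}
\item[(R1)] A sum of two is elliptic, unless they are opposite.
\item[(R2)] A sum of three is never slow, and is characteristic only if two of them are opposite.
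\item[(R3)] A sum of four harmonics $\pm(p_r,p_r^2)$ is never characteristic.
\end{itemize}
For (R3) we may assume, by (R1), that no two are opposite. Let the largest carrier $P$ occur $m$ times, and let $P_1\le P/100$ be the next one that occurs. A resonance would give $(mP+\varrho)^2=mP^2+O(P_1^2)$, with $P_1/2\le|\varrho|\le3P_1$ if $m<4$ and $\varrho=P_1=0$ if $m=4$. This is impossible.

We seek $b+\mathbf w$ with $\mathbf w=\sum_{m\ge1}\ve^m\bu_m$ and $\bu_1=W$. Split $\bu_m=\bu_m^{\rm ell}+\bu_m^{\rm osc}+\bv_m+b_m$ into its elliptic part, the part of zero average, and the characteristic and slow parts lying in the kernel of $\cD_1$. Put
$$
\mathcal Q=f(b+\mathbf w)-f(b)-f'(b)\mathbf w,\qquad\beta=P_0\big(f'(b+\mathbf w)-f'(b)\big).
$$
The equation of order $\ve^m$ is
$$
\cD_2\bu_{m+4}+\cD_1\bu_{m+2}+\cD_0\bu_m=\big[(n\pa_\theta+\pa_x)\mathcal Q-\beta\,(n\pa_\theta+\pa_x)(b+\mathbf w)\big]_m ,
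$$
with the additional source $-n^3\cE(b)$ at order $6$.

Consider the average of its characteristic part. There $\bu_{m+1}$ occurs only multiplied by $\bu_1$. The part $\bv_{m+1}$ does not contribute, by (R1). The part $b_{m+1}$ contributes the potential $f''(b)b_{m+1}-P_0(f''(b)b_{m+1})$, whose average is zero. The product of $b_2$ and $\bv_m$ drops out in the same way. For $m=1$, \eqref{gauge} and (R2) show that the averaged equation is \eqref{env}. For $m\ge2$ it is the linearization of \eqref{env} for the carrier harmonics of $\bv_m$, and a linear Schr\"odinger equation with a real tame potential for each other harmonic. Its source depends only on $\bu_1,\dots,\bu_{m-1}$, on $\bu_m-\bv_m$, and on $\bu_{m+1}^{\rm ell}$, $\bu_{m+1}^{\rm osc}$.

The average of the slow part of order $m$ is an equation for $\cL_bb_m$, whose source depends on $\bu_1,\dots,\bu_{m-1}$ and $\bu_m^{\rm osc}$. We can therefore determine successively $\bv_m$, then $b_{m+1}$, then $\bu_{m+2}^{\rm osc}$ from the equation of order $m$, and $\bu_{m+2}^{\rm ell}$ from that of order $m-2$. The initial values of $\bv_m$ and $b_m$ are chosen to cancel those of $\bu_m^{\rm ell}+\bu_m^{\rm osc}$ at $t=\sigma=\varsigma=0$, modulo $\mathcal U$ and $\mathcal U'$. All profiles are tame. Truncating at order $M$ gives the bound on $\cE(U_{\rm app})$ and \eqref{data}.

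By (R1)--(R3) we have $\bu_2=b_2$, $\bu_3^{\rm ell}=0$, and $\bu_3$ has no slow part. The slow equation of order $2$ gives
$$
G_2=\big(\pa_xf''(b)-P_0(g)b_x\big)\sum_r\|V_r\|^2/p_r .
$$
It also determines the slow part of $\bu_4^{\rm osc}$, whose initial value is $e_4-b_4(0)$ and has the stated form.

It remains to compute the averaged slow part of
$$
\mathcal Q_4=f''(b)\big(\bu_1\bu_3+\tfrac12b_2^2\big)+\tfrac12g\,\bu_1^2b_2+\tfrac1{24}f^{(4)}(b)\bu_1^4 .
$$
The average of $\bu_1^2$ depends only on $t$. That of $\bu_1^4/24$ is $\Sigma$ plus a function of $t$. Let $p_r^{-1/2}e^{iF}\phi_r$ be the coefficient of the harmonic $(p_r,p_r^2)$ in $\bu_3$. All the potentials in the equation of order $1$ are real, except for the term $F_{xx}$. Together with \eqref{env} this gives
$$
(\pa_\sigma+2p_r\pa_x)\re(\bar V_r\phi_r)=F_{xx}|V_r|^2 .
$$
The average of $\re(\bar V_r\phi_r)$ is thus $F_x\|V_r\|^2/(2p_r)$ plus a function of $t$. Since $2F_x=a$, this proves \eqref{slow}.\epf

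\section{Estimates on the envelopes}
\subsection{The induction and the data}
Starting from $U_0=c$, we construct smooth solutions $U_j$ of \eqref{ren} on $[0,T]$, with mean $c$, such that:
\begin{itemize}
\item[(H1)] $U_j$ has the form \eqref{S}, with the background and the envelopes defined in this section.
\item[(H2)] $U_j(0)$ is a trigonometric polynomial of degree $\le n_j^2$, and $|\pa_{t,x}^mU_j|\le C_mn_j^{C_m}$ for all $m$.
\item[(H3)] $U_1$ and $U_2$ are even. For $j\ge3$, $\|U_j^o(t)\|_*\lesssim e^{-\lambda(t_*-t)}$ on $[0,t_*]$.
\end{itemize}
At step $j$ we may use all the results of Sections 4 and 5 for the earlier steps.

For $j\le3$ take $b=U_{j-1}$. For $j\ge4$ put $t_0=t_*'/4$ and
$$
b=U_{j-1}-\chi_0(t/t_0)\,U_{j-1}^o ,
$$
where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By (H2), (H3), \eqref{tstar} and interpolation, $n^9(b-U_{j-1})$ is tame. Hence $n^3\cE(b)$ is tame and $b$ has the form \eqref{S} of step $j-1$. Moreover $b$ is exactly even on $[0,t_0]$, and this interval contains $[0,t_*]$.

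The carriers are $p_3$, $p_4$ and
$$
p_0=QR,\qquad p_1=Q,\qquad p_2=R,\qquad Q=N'+\eta+1 .
$$
Here $N'$ is the frequency of the previous packet, and $\eta$ is odd with $|\eta|\le L'/10$. We also use two even integers $\eta_1,\eta_2=O(n'^C)$. These three integers are arbitrary for now and will be fixed in Section 5.2. Put
$$
\eta_0=K''+R\eta_1,\qquad N=p_0n+\eta_0 .
$$
Note that $N$ and $Q$ are even, and that $n'\le Q\le R/100$ and $R\le n'^{1+}$. Since $R$ is prime, it is coprime to $Q$.

The wave $V_0$ is the packet. The wave $V_1$ creates its potential, and $V_2$ transmits its asymmetry to the previous packet. The waves $V_4$ and $V_3$ prepare the potentials of the steps $j+1$ and $j+2$. With $l$ running over even integers, and $\alpha\in\C$, $|\alpha|\le1$, the data are
\begin{align*}
V_1(0)&=\epsilon_1\sum_{|l|\le J}(1+c_le^{2iRy})e^{i(K''-2+\eta_1+l)y},& V_2(0)&=n'^{-2}(1+\alpha e^{iQy})e^{i\eta_2y},\\
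V_4(0)&=B^{-1}\sum_{|l|\le J_{j+1}}e^{i(2R_{j+1}-2+K'+l-p_4n)y},& V_3(0)&=B^{-1}\sum_{|l|\le J_{j+2}}e^{ily}.
\end{align*}
All of them are even. The numbers $\epsilon_1^2\le n'^{-1/2+}$ and $c_l=O(L^4)$ are chosen in Lemma \ref{lV}. For $j=1$ only $V_3$ is present, and for $j=2$ only $V_3$ and $V_4$. For $j=3$ we omit $V_2$ and take $Q=1$, $\eta_1=0$. Statements about absent waves are to be ignored.

\subsection{The potential}
Let $d_1=R$, $d_2=Q$, and $d_r=1$ otherwise. Let $\varkappa_{r\ell}$ be the norm of $\cV_{r\ell}$ from $L^1$ to the Wiener algebra with weight $1+|m|/d_r$. By \eqref{S} at step $j-1$,
$$
\sum_{|\xi|\ge n'/2}|\xi/n'|\,|\hat g(\xi)|\le n'^{-1/2+}.
$$
For $r,\ell\le2$, the frequencies $m-m_1$ in $\cV_{r\ell}$ are nonzero multiples of $R-1$, $Q-1$ or $R-Q$. If $r$ or $\ell$ exceeds $2$, they are at least $\max(B,|m|)/2$ in modulus, and we use (H2). Therefore
\begin{equation}\label{kap}
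\varkappa_{01},\varkappa_{02}\le n'^{1/2+},\qquad\varkappa_{10},\varkappa_{20}\le n'^{-3/2+},\qquad\varkappa_{12},\varkappa_{21}\le n'^{-1/2+},
\end{equation}
and all the other $\varkappa_{r\ell}$ are at most $B^{-5}$.

Assume only that $\|V_0\|\le1$. For $r\ge1$, apply Duhamel's formula in the Wiener algebra with weight $1+|\xi-\xi_r|/d_r$, where $\xi_r$ is a frequency of $V_r(0)$. We find that $V_r$ differs from the free Schr\"odinger wave with the same datum by
\begin{equation}\label{free}
n'^{-1/2+}\epsilon_1\quad(r=1),\qquad n'^{-3+}\quad(r=2),\qquad O(B^{-2})\quad(r=3,4)
\end{equation}
in this norm. Since the self-interaction preserves parity, we also get
\begin{equation}\label{V1o}
\|V_1^o\|_{\mathcal A}\le n'^{-3/2+}\epsilon_1 .
\end{equation}

Put
$$
\mu=L^{-3/4},\qquad\nu_0(t)=\tfrac12\mu P_0f'''(b''),\qquad\nu=\nu_0(0).
$$
This fixes the parameter $\nu$ of Section 2.2. For $A_1$ large,
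\begin{equation}\label{nu}
|\dot\nu_0|\le\mu L^{1/100},\qquad|\tfrac12\mu P_0g-\nu_0|\le n''^{-1/3}.
\end{equation}
Let $\chi(t)$ be $1$ on $[0,t_*]$, $0$ for $t\ge t_*+L^{-5}$, and affine in between.

\begin{lem}\label{lV}
One can choose $\epsilon_1$ and the $c_l$ so that, on $[0,T]$,
$$
\sum_{\ell\ge1}\cV_{0\ell}[|V_\ell|^2](t,y+2\eta_0t)=\tfrac12L^4\chi(t)\cos2y+\Phi_t+\cV_{\rm err},
$$
with $\|\cV_{\rm err}\|_{C^1_y}\le L^{-4}$, $\|\Phi\|_{C^3_y}\le n''^{-1/2}$ and $\Phi(0)=0$. The function $\Phi$ is real and even. Like $\epsilon_1$ and the $c_l$, it depends only on the earlier steps.
\end{lem}
\pf By \eqref{kap} and \eqref{free} we need only consider $\cV_{01}$, with $V_1$ replaced by its free wave. The only nonzero multiples of $R$ in the spectrum of $|V_1|^2$ are then $\pm2R$. So the potential is
$$
R\,\overline{\hat g(2R-2)}\ \widehat{|V_1|^2}(2R)\,e^{2iy}+{\rm c.c.}
$$

Write $K=K''$ and $\mathsf G=f^{(4)}(b')e^{iF'}$. In the expansion of $g$ given by \eqref{S} at step $j-1$, only $w_4'$ contributes at first order to the frequency $2R-2$. By \eqref{free},
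$$
\hat g(2R-2)=\frac{\ve'}{B'\sqrt{p_4'}}\Big[\sum_{l_1}e^{-i(K+2R-2+l_1)^2t}\,\hat{\mathsf G}(-K-l_1)+O(1/B')\Big].
$$
Next use \eqref{S} at step $j-2$. It gives $\|e^{iF'}-e^{iF''}\|_{\mathcal A}\le n''^{-1+}$, and only $\bar w_3''$ contributes at first order near the frequency $-K$. The gauge factors cancel, and
$$
\hat{\mathsf G}(-K-l_1)=\frac{\kappa\,\ve''}{B''\sqrt{p_3''}}\Big[\sum_{l_2}e^{i(K+l_2)^2t}\,\hat\Gamma(l_2-l_1)+O(1/B'')\Big].
$$
If $k\ge4$, this holds with $\kappa=1$ and $\Gamma=f^{(5)}(b'')$. If $k=3$, then $f^{(4)}$ is constant, and we first use $2\xi\hat{\mathsf G}(\xi)=f^{(4)}\widehat{a'e^{iF'}}(\xi)$. The formula then holds with $\kappa=-f^{(4)}/(2K)$ and $\Gamma=f''(b'')$.

In both cases $|\hat\Gamma(0)|\sim1$, because $c\ne0$, and the $\hat\Gamma(l)$ have Lipschitz constant at most $L$ in $t$. Let $\beta_0$ be the product of the two prefactors. Choose $\epsilon_1^2R|\beta_0|=1$, and absorb the sign of $\beta_0$ into $\Gamma$. Up to $O(L^{-60})$, the coefficient of $e^{2iy}$ in the moving frame is
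$$
\sum_{l_1,l_2,l_3}\hat\Gamma(l_1-l_2)\,c_{l_3}e^{i\Omega t},
$$
where
$$
\Omega=(K+2R-2+l_1)^2-(K+l_2)^2-4R(K-2+\eta_1+l_3+R)+4\eta_0 .
$$
This frequency does not depend on $\eta_1$, and
$$
\Omega=4R(l_1-l_3)+2K(l_1-l_2)+O(J^2).
$$
So $|\Omega|\ge K$ unless $l_1=l_2=l_3$. We define $\Phi_t$ as the sum of these non-diagonal terms and their conjugates. An integration by parts in $t$ gives $\|\Phi\|_{C^3}\le L^{60}/K$.

On the diagonal, $\Omega=4-4l$ with $l$ even. Since $T<\pi/4$, the function $e^{-4it}L^4\chi/(4\hat\Gamma(0))$ extends from $[0,T]$ to a $\pi/4$-periodic function with Lipschitz constant $O(L^9)$. Take for $\sum c_le^{-4ilt}$ its Fej\'er mean with $|l|\le J=L^{16}$. The error is $O(L^{-6})$.\epf

\subsection{The packet}
Define $\psi$ by
$$
V_0(t,y)=\mu^{1/2}e^{i(\eta_0y-\eta_0^2t+\frac12L^4\int_0^t\chi)}\,(e^{i\Phi}\psi)(t,y-2\eta_0t).
$$
It solves
\begin{equation}\label{psi}
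\psi_t=i(\pa_y+i\Phi_y)^2\psi-iL^4\chi\sin^2y\,\psi+i\cV_{\rm err}\psi+i\mu P_0(g)\big(\tfrac12|\psi|^2-\|\psi\|^2\big)\psi .
\end{equation}
We take $\psi(0)=\vp+\mathbf e(\vt)$ with $|\vt|\le1$. The \emph{reference system} is \eqref{env} with only $V_0,V_1$ present and with $\eta_1=0$. It involves the carriers only through $p_0/p_1=R$, so it does not depend on $\eta,\eta_1,\eta_2,\alpha$. What follows applies to it as well.

\begin{lem}\label{lP}
One can choose $\vt$, continuously in $\alpha$, so that $V$ is tame and the linearization of \eqref{env} satisfies the hypothesis of Proposition \ref{pW}, with $\mathcal U=e^{i\eta_0y}\mathbf e(\C^2)$. Moreover:

(i) $\|\psi\|_{H^1}\lesssim L$ and $\|V_0\|_{L^\infty}^2\lesssim\lambda$ on $[0,T]$, with absolute constants, and $\int_{t_*}^T\|V_0\|_{L^\infty}^2dt=o(1)$.

(ii) $\|e^{i\omega t}\psi-\vp\|_{L^\infty}\lesssim\delta L^{1/2}$ on $[0,t_*]$.

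(iii) $|\vt^o|\le n^{-10}$ and $\|\psi^o(t_*)\|\sim L^{-1/10}$.

(iv) $\|\psi-\psi_{\rm ref}\|\le1/n'$ on $[0,T]$.

(v) The function $S(t)=P_0(|\psi_{\rm ref}|^2e^{-iy})$ satisfies $|\dot S|\lesssim L$, and $|S|\gtrsim L^{-1/10}$ at some time in $[t_*,2t_*]$.
\end{lem}
\pf {\it A priori bounds.} Consider
$$
\|\psi_y\|^2+L^4\chi\|\psi\sin y\|^2-\tfrac12\nu_0P_0|\psi|^4 .
$$
Initially it is $O(L^2)$. By \eqref{nu}, Lemma \ref{lV} and $\dot\chi\le0$, its derivative is at most $C\|\psi\|_{H^1}$ as long as $\|\psi\|_{H^1}\le L^2$. This gives the first two bounds in (i).

On $[t_*,T]$ we use Duhamel's formula, the estimate $\|e^{it\pa_y^2}w\|_{L^4(\T^2)}\lesssim\|w\|$ of Zygmund \cite{Z}, and $\|\psi\|_{L^\infty}^3\lesssim\|\psi\|_{L^4}^2\|\psi\|_{H^1}$. We obtain
$$
\|\psi\|_{L^4_{t,y}}\lesssim1+\mu\|\psi\|_{L^2_tL^\infty_y}^2,\qquad\mu\|\psi\|_{L^2_tL^\infty_y}^2\lesssim L^{-1/12}\|\psi\|_{L^4_{t,y}}^{4/3}.
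$$
A continuity argument completes the proof of (i).

{\it Choice of $\vt$.} Let $\vp^\flat$ be the even solution, orthogonal to $\vp$, of
$$
(\mathsf H-5L^2)\vp^\flat=\nu\big(\vp^3-P_0(\vp^4)\vp\big).
$$
Then $\|\langle D/L\rangle\vp^\flat\|\lesssim\lambda L^{-2}$. Put $Z=\zeta=e^{i\omega t}\psi-\vp-\vp^\flat$, $E=\|Z\|^2$ and $\rho=L^{-1/10}$. If $\|Z\|\le L^{1/50}\rho$, interpolation with (i) gives (ii). Then \eqref{psi} is an admissible equation for $Z$, with $Z_0=-\vp^\flat$ and, by \eqref{nu}, $\|G\|\lesssim\lambda L^{-1/5}$. Lemma \ref{lD}(c) provides $\vt$ such that (ii) holds and $X(t_*)=(0,\rho/2)$.

{\it Differences.} Let two solutions satisfy (ii). Let $Z$ be the difference of their vectors $(\psi,n'V_1,\dots,n'V_4)$, let $\zeta$ be $e^{i\omega t}$ times the first component, and let $E=\|Z\|^2$. By \eqref{kap}, all couplings between different components of $Z$ are $O(1)$, and so are the self-interactions of $V_1,\dots,V_4$. By (ii) and \eqref{nu}, the equation for $Z$ is therefore admissible on $[0,t_*]$. After $t_*$, (i) and Gronwall's lemma bound the growth of $\|Z\|$ by a constant. The same is true for the linearized system.

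Lemma \ref{lD}(a) with $\kappa=2\gamma$ now shows that $\vt$ is unique and Lipschitz in $\alpha$. It also provides a solution operator for the linearized system, bounded in $L^2$. It gives (iv) as well. Indeed, a Galilean transformation removes $\eta_1$ from the equations for $V_0,V_1$, and $V_2,V_3,V_4$ act on them as a source of size $O(n'^{-3})$.

For higher derivatives, note that the operator $D(V_r)=(p_r\pa_yV_r)$ commutes with the maps $\cV_{r\ell}$. Hence $D^mV$ solves the linearized system with a source of lower order. Its quantity $X_0(\zeta(t_*))$ is $O(B^C)$, by integration by parts. Lemma \ref{lD}(a), interpolation and induction on $m$ show that $V$ is tame. The same argument applies to solutions of the linearized system. Time derivatives are given by the equations.

{\it The odd part.} On $[0,t_*]$ the function $g$ is even, so $\tilde V$ also solves \eqref{env} and satisfies (ii). For the difference of $V$ and $\tilde V$ we have $\zeta=2e^{i\omega t}\psi^o$, $Z_0=0$ and $X(t_*)=(0,\rho)$. Lemma \ref{lD}(a) with $\kappa=1$ gives $\|Z(t)\|\lesssim\rho e^{-\lambda(t_*-t)}$, which proves (iii). The stable coordinate satisfies the first relation of \eqref{XY} with $\Lambda-2\lambda$ in place of $\Lambda$. It is therefore $o(\rho)$ at $t_*$, and
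$$
(\zeta(t_*),\vp_0^o)=\rho\,(1+o(1)).
$$

The bound on $\dot S$ follows from (i) and the continuity equation for $|\psi|^2$. Let $t=t_*+\varrho/(2L)$, with $\varrho\ge0$ bounded. On $[t_*,t]$ the evolution of $\psi$ is free up to $O(L^{-1/2})$ in $L^2$. Conjugating $e^{-iy}$ by the free flow adds a translation by $\varrho/L$. Since $e^{i\omega t_*}\psi^e(t_*)=\vp+o(1)$, we get
$$
\re S(t)=\tfrac12\re\big(\zeta(t_*),\ \vp_2^o(\cdot+\varrho/L)+\vp_2^o(\cdot-\varrho/L)\big)+o(\rho).
$$
The Fourier transform of $h_2$ has only two zeros. So $h_0$ can be approximated in $L^2(\R)$ by finite real combinations of the functions $h_2(\cdot+\varrho)+h_2(\cdot-\varrho)$. As $\|\zeta(t_*)\|\lesssim\rho$, some $\varrho$ in a fixed finite set gives $|\re S(t)|\gtrsim\rho$.\epf

For $j\le2$ there is no packet. The same arguments then give the hypotheses on $V$ in Proposition \ref{pW}, with $\mathcal U=\{0\}$.

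There is $\kappa_*>0$, depending on $A_1$ and $A_2$, such that $\|V_0\|$ and $\|V_r\|_{\mathcal A}$, $r\ge1$, are at most $n^{-\kappa_*}$ at every step. Fix $s=1/2+\kappa_*/4$. Every $u$ of the form \eqref{S} then satisfies
\begin{equation}\label{size}
\begin{gathered}
\|u-U_{j-1}\|_{H^s}\lesssim n^{-\kappa_*/2},\qquad\|u-U_{j-1}\|\le n^{-1/3},\\
\|u-U_{j-1}\|_\cB\lesssim\|V_0\|_{L^\infty}+n^{-\kappa_*}.
\end{gathered}
\end{equation}
Summing over the steps gives $\|u-c\|_{H^s}\le\epsilon_0$ for $n_0$ large. By Lemma \ref{lP}(i), the packet of step $i<j$ contributes at most $C(\log n_{i+1})^{1/2}$ to the $L^2_t\cB$ norm. Hence, with $C$ absolute,
\begin{equation}\label{besov}
\int_{t_*}^T\|u\|_\cB^2\,dt\le C\log n,\qquad\|u-\ve(w_0+\bar w_0)\|_\cB=o(\lambda^{1/2}).
\end{equation}
For $j\le2$ we simply have $\|u\|_\cB\lesssim1$.

\section{Proof of Theorem \ref{t1}}
\subsection{The linearized equation near a packet}
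Put
$$
\Psi v=N^{-1/2}e^{i(Nx-N^2t)}e^{iF}v(x-2Nt),
$$
and let $\Pi$ be the projection onto the frequencies $|\xi|\le N-n^{9/10}$. Define $\zeta^\circ(z)$ by $(\zeta^\circ,v)=(z,\Psi\Pi v)$. Let $e(\vt)$ be the function $2N\re\Psi\mathbf e(\vt)|_{t=0}$, truncated to the frequencies $0<|\xi|\le n^2$. Its even and odd parts are $e(\vt^e,0)$ and $e(0,\vt^o)$.

\begin{lem}\label{lA}
Let $j\ge3$. On $[0,t_*]$, let $u^0,u^1$ have the form \eqref{S} with envelopes $V$ or $\tilde V$, and assume $\|\cE(u^i)\|_{H^s}\le1$. Then $\cL_{u^0,u^1}z=G$ is admissible for the norm $\|\cdot\|_*$, with
$$
\zeta=e^{i(\omega-L^4/2)t}\zeta^\circ+o(\|z\|_*).
$$
The map $\zeta$ does not depend on the remainders $\mathcal R$.
\end{lem}
\pf {\it Proof of \eqref{A}.} The last term of $\cL_uz$ is $O(\|z\|_*)$ and can be ignored. For $G=0$ we then have $\frac d{dt}(z,w)=(z,\cD w)$, where
$$
\cD=\pa_t+\Hi\pa_x^2-(a+\ve a_1+\ve^2a_2+a_3)\pa_x .
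$$
Here $a_1=f''(b)W$, and $a_2$ is $\frac12gW^2+f''(b)b_2$ minus its mean, both averaged over the segment. The term $a_3$ obeys the same bound as $\mathcal R$.

We measure test functions $w$ in $H^{1/2}$. Let $\|\langle D/L\rangle v\|\le1$. By \eqref{gauge},
$$
\cD\Psi\Pi v=\Psi(-i\Pi v_{yy})+\big[\mathsf q-iN(\ve a_1+\ve^2a_2)\big]\Psi\Pi v+O(n^{-1/2+}).
$$
The second term is $O(n^{1/2+}\|v\|)$. So the frequencies of $v$ above $n^{3/5}$ contribute $O(n^{-1/10+})$ to it. For the remaining part of $v$ we have $\|v\|_{H^{5/2}}\le n^{9/10+}$, and we sort the second term into harmonics as in Section 3.2.

We remove the elliptic harmonics by a corrector $-n^{-2}\cD_2^{-1}(\cdot)$ added to the test function. We remove the parts of zero average of the slow harmonic and of the harmonics $\pm(p_0,p_0^2)$ by a corrector $-n^{-1}\cD_1^{-1}(\cdot)$. The correctors are linear in $v$ and of size $n^{-1+}\|v\|_{H^{1/2}}$. The errors they create are bounded by
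$$
n^{-1+}\|v\|_{H^{5/2}}+n^{-1/2+}\le n^{-1/10+}.
$$
By (R1) and (R2), three kinds of terms are left.
\begin{itemize}
\item The average of the slow harmonic. It is $f''(b)$ times a scalar of size $O(\|V_0\|)$, hence $O(1)$.
\item The characteristic harmonics $\pm(p_r,p_r^2)$ with $r\ne0$. They are $O(\|V_0\|_{L^\infty}\|V_r\|_{L^\infty})=O(1)$.
\item The averages of the harmonics $\pm(p_0,p_0^2)$.
\end{itemize}
Define $\zeta^1$ like $\zeta^\circ$, but with the corrected test function. Computing the last averages as for \eqref{env}, we obtain
$$
\zeta^1_t=i\zeta^1_{yy}+i\Big(\sum_{\ell\ge1}\cV_{0\ell}+\mu P_0(g)(|\psi|^2-\|\psi\|^2)\Big)\zeta^1+\tfrac i2\mu P_0(g)\,e^{iL^4t+2i\Phi}\psi^2\,\overline{\zeta^1}+\mathrm{err}.
$$
The coefficients are taken in the frame of Lemma \ref{lV} and averaged over the segment, and $\|\langle D/L\rangle^{-1}\mathrm{err}\|\lesssim\|z\|_*$. Put $\zeta=e^{i(\omega-L^4/2)t-i\Phi}\zeta^1$. Lemma \ref{lV}, Lemma \ref{lP}(ii) and \eqref{nu} give \eqref{A}.

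{\it Proof of \eqref{B}.} Take $E$ from Lemma \ref{lE}. In $\mathcal T$, split each factor into the packet $\ve(w_0+\bar w_0)$ and the rest. By \eqref{T} and \eqref{besov}, the terms with at most one packet factor are $o(\lambda)\|z\|_*^2$. In a term with three factors taken from $u^i-b$, one of them is measured in $L^\infty$, which gains $n^{-1/2+}$.

The remaining terms have two packet factors and $k-2$ factors $b$. Up to negligible tails they lie entirely in the region $N_2\le C_0M_2$, and they add up to the average over the segment of
$$
\im P_0\big(g\,\ve^2\bar w_0^2z_+^2\big).
$$
Frequencies of $z_+$ below $2n^{9/10}$ contribute $n^{-1/20+}\|z\|_*^2$. We may therefore replace $z_+$ by $N\Psi\zeta^\circ$. Since $g=P_0g+O(\epsilon_0)$ and $\|V_0\|_{L^\infty}^2\lesssim\lambda$, Lemma \ref{lP}(ii) gives \eqref{B}.\epf

We can now verify the remaining hypothesis of Proposition \ref{pW}. For $j\ge4$, apply Lemma \ref{lA} of step $j-1$ to $u^0=u^1=b$, and let $\mathcal U'=e'(\C^2)$. We solve $\cL_bz=G$ with the condition $X'(t_*')=0$. Lemma \ref{lD}(a) bounds $z$ on $[0,t_*']$. Lemma \ref{lE} and \eqref{besov} bound it on $[t_*',T]$, with a loss $n'^C$. By Lemma \ref{lS} the solution operator preserves tameness. For $j\le3$ we take $\mathcal U'=\{0\}$ and use only Lemmas \ref{lE} and \ref{lS}.

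We thus obtain $U_{\rm app}$, for $M=2A_0+8$, depending continuously on $\alpha$.

\subsection{Removing the previous seed}
Let $j\ge4$. In \eqref{data} write $e_m=e'(\vt_m)$.

\begin{pro}\label{pC}
One can choose $\eta,\eta_1,\eta_2$ and $\alpha$ so that $\sum_{m=2}^M\ve^m\vt_m^o=0$.
\end{pro}
\pf Let $\Theta(G)\in\C$ be the component $\vt^o$ given by Lemma \ref{lD}(b) for $\cL_b$ on $[0,t_0]$. Recall that $b$ is even on this interval and that $e^{-\lambda't_0}=n^{-10}$.

{\it Step 1. Reduction to $\Sigma^o$.} On $[0,t_0]$ the function $G_2$ is even, so $\cL_bb_2^o=0$. Lemma \ref{lD}(a) with $\kappa=1$ gives
$$
|\vt_2^o|+e^{-\lambda't}\|b_2^o(t)\|_*\le n^{-10+}.
$$
By interpolation, $e^{-\lambda't}\|G_4^o\|_*\le n^{-4}$. By Lemma \ref{lP}(iii), the odd part of $e_4-b_4(0)$ is $O(n^{-9})$. Applying Lemma \ref{lD}(a) to $b_4^o$ and using \eqref{slow}, we find
\begin{equation}\label{red}
n^2\sum_m\ve^m\vt_m^o=\Theta_1(\Sigma^o)+O(n^{-1/2+}),\qquad\Theta_1(w):=\Theta\big(\pa_x(f^{(4)}(b)w)\big).
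\end{equation}
Note that $|\Theta_1(w)|\lesssim\sup_t\|w\|_{H^{1/2}}$.

{\it Step 2. The main term of $\Sigma^o$.} The term $(r,\ell)$ of $\Sigma$ is
$$
\frac1{p_rp_\ell}\sum_{mp_r=m_1p_\ell}\overline{\widehat{|V_r|^2}(m)}\ \widehat{|V_\ell|^2}(m_1)\,e^{i(m_1-m)x}.
$$
For $(0,1)$ all frequencies are multiples of $R-1$, hence even. If $\ell\ge3$, the nonconstant part has $H^{1/2}$ norm at most $n'^C/B\le B^{-1/2}$. Put
$$
\beta_1=\frac{\mu\,n'^{-4}N'^{1/2}}{p_0p_2}\ge n'^{-8}.
$$
For $(1,2)$, the odd part involves only odd modes of $|V_1|^2$. By \eqref{V1o} and the weighted bound \eqref{free} for $V_2$, its $H^{1/2}$ norm is at most
$$
(p_1p_2)^{-1}R^{1/2}\,n'^{-2+}\,n'^{-4}\le\beta_1n'^{-1+}.
$$
For $(0,2)$, we replace $V_2$ by its free wave and $\psi$ by $\psi_{\rm ref}$. By \eqref{free} and Lemma \ref{lP}(i), (iv), the error is again $\beta_1n'^{-1+}$. Only $m=\pm1$ then contribute to the odd part. Thus
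\begin{equation}\label{Sig}
\Sigma^o=2\beta_1N'^{-1/2}\re\big(\alpha\,\overline{S(t)}\,e^{i((N'+\eta)x-\tau_1t)}\big)+O_{H^{1/2}}(\beta_1n'^{-1+}),
\end{equation}
where
$$
\tau_1=Q^2-2K''+2(Q\eta_2-R\eta_1).
$$
Since $Q$ and $K''$ are even and $\gcd(Q,R)=1$, any $\tau_1\in4\Z$ of size $O(n'^C)$ is obtained for suitable even $\eta_1,\eta_2=O(n'^C)$. We write $\tau_1=N'^2+2N'\eta+\tau$, with $\tau\in4\Z$ at our disposal.

{\it Step 3. Choice of $\eta$ and $\tau$.} Let $\mathcal I$ be the set of odd $\eta$ with $|\eta|\le L'/10$, and consider
$$
w=2\re\sum_{\eta\in\mathcal I}w_\eta(t)\,e^{i((N'+\eta)x-(N'^2+2N'\eta)t)}.
$$
We have $f^{(4)}(b)=f^{(4)}(c)+O(\epsilon_0)$ in $H^s$, with $f^{(4)}(c)\ne0$. Also $F'-P_0F'=O(\epsilon_0)$, and $|\widehat{\vp_l^o}(\eta)|=\sqrt{2/L'}\,|h_l(\eta/L')|$ for odd $\eta$. So Lemma \ref{lD}(b) and Lemma \ref{lA} give
$$
\Theta_1(w)=N'^{1/2}\int_0^{t_0}e^{-\lambda't}\sum_{\eta\in\mathcal I}\big(\mathsf A_\eta(t)w_\eta+\mathsf B_\eta(t)\bar w_\eta\big)\,dt .
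$$
Up to errors of $\ell^2(\mathcal I)$ norm $O(\epsilon_0)+o(1)$, uniformly in $t$, the coefficients $\mathsf A_\eta$ and $\mathsf B_\eta$ are
$$
c_*L'^{-1/2}h_0(\eta/L')\qquad\text{and}\qquad c_*L'^{-1/2}h_4(\eta/L'),
$$
multiplied by unimodular functions of $t$ with Lipschitz constant at most $L$. The constant $c_*>0$ is the same in both, because $|\kappa_0|=|\kappa_4|$.

The value of $\Theta_1$ on the main term of \eqref{Sig} is $\beta_1(\alpha\mathsf A_{\eta\tau}+\bar\alpha\mathsf B_{\eta\tau})$, where
$$
\mathsf A_{\eta\tau}=\int_0^{t_0}e^{-\lambda't}\bar S\,\mathsf A_\eta e^{-i\tau t}dt,\qquad\mathsf B_{\eta\tau}=\int_0^{t_0}e^{-\lambda't}S\,\mathsf B_\eta e^{i\tau t}dt .
$$
By Lemma \ref{lP}(v), and since $\lambda't_*=o(1)$, we have $\|e^{-\lambda't}S\|_{L^2(0,t_0)}\ge L^{-1}$. The explicit parts of the two integrands have variation at most $L^C$. On $[-1/10,1/10]$ one has $h_4^2\le\frac38h_0^2$. As $t_0<\pi/2$, Parseval's identity in $\tau\in4\Z$ gives, for a suitable $C_1$,
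$$
\sum_{\eta\in\mathcal I}\ \sum_{|\tau|\le L^{C_1}}\big(|\mathsf A_{\eta\tau}|^2-|\mathsf B_{\eta\tau}|^2\big)\gtrsim\|e^{-\lambda't}S\|^2_{L^2(0,t_0)}\ge L^{-2}.
$$
Hence $|\mathsf A_{\eta\tau}|-|\mathsf B_{\eta\tau}|\ge L^{-C}$ for some pair $(\eta,\tau)$, which we fix. There is no circularity, because $S$ and $\Theta$ do not depend on this choice.

{\it Step 4. Choice of $\alpha$.} By \eqref{red} and \eqref{Sig}, for $|\alpha|\le1$,
$$
\beta_1^{-1}n^2\sum_m\ve^m\vt_m^o=\alpha\mathsf A_{\eta\tau}+\bar\alpha\mathsf B_{\eta\tau}+O(n'^{-1/2}).
$$
The left side is continuous in $\alpha$. The real-linear map on the right has modulus at least $L^{-C}\gg n'^{-1/2}$ on the unit circle. Brouwer's theorem gives a zero in the unit disc.\epf

\subsection{The exact solution}
Let $j\ge3$ and $\rho=n^{-A_0}$, so that $\|\cE(U_{\rm app})\|_{H^1}\le\rho/n$. After a negligible change we may assume that $U_{\rm app}$ has mean $c$. By \eqref{data} and Proposition \ref{pC}, $U_{\rm app}(0)$ differs by $O(\rho/n)$ from a trigonometric polynomial $u_*$ of degree $\le n^2$ and mean $c$, whose odd part belongs to $e(\C^2)$.

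Let $u$ solve \eqref{ren} with datum $u_*+e(\vt)$, and put $z=u-U_{\rm app}$. Then
$$
\cL_{U_{\rm app},u}z=-\cE(U_{\rm app}).
$$
As long as $\|z\|_{H^5}\le n^{-2}$, the function $u$ has the form \eqref{S}. Lemma \ref{lS} then gives $\|u\|_{H^{11}}\le n^C$, and so
$$
\|z\|_{H^5}\le n^{C}\|z\|_*^{1/2}.
$$
By Lemma \ref{lE} and \eqref{besov}, solutions of the equation for $z$ grow by at most $n^{C}$ on $[t_*,T]$. These exponents are absolute. For $A_0$ large, the bound $\|z\|_{H^5}\le n^{-2}$ therefore persists as long as $\|z\|_*\le n^{C+1}\rho$.

Lemma \ref{lA} and Lemma \ref{lD}(c) now give a $\vt$ for which $\|z\|_*\le L^{1/50}\rho$ on $[0,t_*]$. The solution extends to $[0,T]$ with $\|z\|_*\le n^{C+1}\rho$. We call it $U_j$. It satisfies (H1), and (H2) follows from Lemma \ref{lS}.

To prove (H3), note that $b$ and $F$ are even on $[0,t_*]$. So $\tilde U_j$ has the form \eqref{S} there, with envelopes $\tilde V$. The function $U_j-\tilde U_j=2U_j^o$ solves $\cL_{\tilde U_j,U_j}z=0$, and its initial value lies in $e(\C^2)$. Lemma \ref{lA} and Lemma \ref{lD}(a) with $\kappa=1$ give (H3).

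For $j\le2$, the datum $u_*$ is even and we take $u(0)=u_*$. Lemma \ref{lE} alone then controls $z$ on $[0,T]$, and $U_j$ is even by uniqueness for smooth solutions. This completes the induction.

\subsection{Passing to the limit}
By \eqref{size}, $U_j$ converges in $C([0,T];H^s)$ to a solution $u$ of \eqref{ren}, with $\|u-c\|_{H^s}\le\epsilon_0$. We may take $\epsilon_0\le\epsilon$. By (H3) and \eqref{tstar},
$$
\|U_j^o(0)\|_*\lesssim n_{j+1}^{-40}.
$$
So $u_0=u(0)$ is $\pi$-periodic. Hence $\tilde u=\lim\tilde U_j$ is also a solution with datum $u_0$, and both are limits of smooth solutions.

Let $t_j$ be the time $t_*$ of step $j$; it tends to $0$. By \eqref{S} and Lemma \ref{lP}(iii),
$$
\|U_j^o(t_j)\|\gtrsim N^{-1/2}\mu^{1/2}L^{-1/10}\ge n_j^{-2/3}.
$$
On the other hand, \eqref{size} gives $\|u-U_j\|\le2n_{j+1}^{-1/3}$, which is much smaller. Therefore $u^o(t_j)\ne0$, that is, $u(t_j)\ne\tilde u(t_j)$.

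Finally, the translation which turns \eqref{ren} into (GBO) is the same for $u$ and $\tilde u$, and it preserves convergence in $C([0,T];H^s)$. This proves Theorem \ref{t1}.\epf

\begin{thebibliography}{99}\small
\bibitem{ABFS} {\sc L. Abdelouhab, J. Bona, M. Felland and J.-C. Saut}, Nonlocal models for nonlinear, dispersive waves, {\em Phys. D {\bf 40} (1989), 360--392.}
\bibitem{Ch} {\sc M. Christ}, Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation, {\em arXiv:math/0503366.}
\bibitem{CP} {\sc M.P. Coiculescu and S. Palasek}, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, {\em arXiv:2503.14699.}
\bibitem{GKT} {\sc P. G\'erard, T. Kappeler and P. Topalov}, Sharp well-posedness results of the Benjamin-Ono equation in $H^s(\T,\R)$ and qualitative properties of its solutions, {\em Acta Math. {\bf 231} (2023), 31--88.}
\bibitem{GMPR} {\sc N. Gismondi, K. Ma, M. Pathak and A.F. Radu}, Non-unique solutions to the periodic gKdV equation, {\em arXiv:2606.06916.}
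\bibitem{Gr} {\sc E. Grenier}, On the nonlinear instability of Euler and Prandtl equations, {\em Comm. Pure Appl. Math. {\bf 53} (2000), 1067--1091.}
\bibitem{GLM} {\sc Z. Guo, Y. Lin and L. Molinet}, Well-posedness in energy space for the periodic modified Benjamin-Ono equation, {\em J. Differential Equations {\bf 256} (2014), 2778--2806.}
\bibitem{IK} {\sc A.D. Ionescu and C.E. Kenig}, Global well-posedness of the Benjamin-Ono equation in low-regularity spaces, {\em J. Amer. Math. Soc. {\bf 20} (2007), 753--798.}
\bibitem{JMR} {\sc J.-L. Joly, G. M\'etivier and J. Rauch}, Coherent and focusing multidimensional nonlinear geometric optics, {\em Ann. Sci. \'Ecole Norm. Sup. {\bf 28} (1995), 51--113.}
\bibitem{KT} {\sc C.E. Kenig and H. Takaoka}, Global wellposedness of the modified Benjamin-Ono equation with initial data in $H^{1/2}$, {\em Int. Math. Res. Not. (2006), arXiv:math/0509573.}
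\bibitem{KS} {\sc K. Kim and R. Schippa}, Low regularity well-posedness for generalized Benjamin-Ono equations on the circle, {\em J. Hyperbolic Differ. Equ. {\bf 18} (2021), arXiv:2007.15505.}
\bibitem{M} {\sc L. Molinet}, Global well-posedness in the energy space for the Benjamin-Ono equation on the circle, {\em Math. Ann. {\bf 337} (2007), 353--383.}
\bibitem{MR} {\sc L. Molinet and F. Ribaud}, Well-posedness in $H^1$ for generalized Benjamin-Ono equations on the circle, {\em Discrete Contin. Dyn. Syst. {\bf 23} (2009), 1295--1311.}
\bibitem{MT} {\sc L. Molinet and T. Tanaka}, Unconditional well-posedness for some nonlinear periodic one-dimensional dispersive equations, {\em J. Funct. Anal. {\bf 283} (2022), 109490.}
\bibitem{P} {\sc S. Palasek}, Non-uniqueness in the Leray-Hopf class for a dyadic Navier-Stokes model, {\em arXiv:2407.06179.}
\bibitem{Si} {\sc B. Simon}, Semiclassical analysis of low lying eigenvalues I, {\em Ann. Inst. H. Poincar\'e Sect. A {\bf 38} (1983), 295--308.}
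\bibitem{Tao} {\sc T. Tao}, Global well-posedness of the Benjamin-Ono equation in $H^1(\R)$, {\em J. Hyperbolic Differ. Equ. {\bf 1} (2004), 27--49.}
\bibitem{V} {\sc S. Vento}, Well-posedness for the generalized Benjamin-Ono equations with arbitrary large initial data in the critical space, {\em Int. Math. Res. Not. (2010), arXiv:0807.2193.}
\bibitem{Vi} {\sc M. Vishik}, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid I, {\em arXiv:1805.09426.}
\bibitem{W} {\sc T. Wa\.zewski}, Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires, {\em Ann. Soc. Polon. Math. {\bf 20} (1947), 279--313.}
\bibitem{ZAKP} {\sc D.A. Zezyulin, G.L. Alfimov, V.V. Konotop and V.M. P\'erez-Garc\'{\i}a}, Stability of excited states of a Bose-Einstein condensate in an anharmonic trap, {\em arXiv:0804.4592.}
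\bibitem{Z} {\sc A. Zygmund}, On Fourier coefficients and transforms of functions of two variables, {\em Studia Math. {\bf 50} (1974), 189--201.}
\end{thebibliography}
\end{document}
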